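\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sal}{\mathcal{S}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\nap}{\nabla^\perp}
\newcommand{\nab}{\tilde\nabla}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title{Submanifolds with nonparallel first normal\\ bundle: the sharp estimate in every rank
\thanks{{\it Mathematics Subject Classification 2020} 53B25.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

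\begin{abstract}
The failure of the first normal bundle of a Euclidean submanifold $M^n$ to be parallel is
measured by the rank $s$ of a certain subbundle. For $s\leq 6$, Dajczer and Tojeiro showed
that $M^n$ lies in a ruled submanifold along whose rulings this subbundle is constant, and
that the rulings meet $M^n$ in dimension at least $n-s$. We show that this fails for every
$s\geq 7$, and prove the theorem for all $s$ with an explicit bound $n-\rho(s)$ that is
always attained. We also recover the bound $n-s$, for all $s<n$, by requiring a smaller
normal subbundle to be constant along the rulings.
\end{abstract}

When the osculating spaces of a Euclidean submanifold do not move, the submanifold lies in
an affine subspace parallel to them. When they move little compared with the dimension of the
submanifold, they must remain stationary in many directions, and this produces rulings.
In this paper we determine exactly how many such directions there must be.

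Let $f\colon M^n\to\R^N$ be an isometric immersion with second fundamental form $\alpha$.
The image of $\alpha$ at $x$ spans the \emph{first normal space} $N_1^f(x)$, and
$T_xM\oplus N_1^f(x)$ is the \emph{osculating space}. We always assume that $f$ is
\emph{$1$-regular}, meaning that the first normal spaces form a bundle $N_1^f$. We denote its
rank by $p$ and its orthogonal complement in the normal bundle by $W$. The motion of the
osculating spaces is recorded by the tensor
$$
\phi_\mu(X)=(\nap_X\mu)_{N_1^f},\qquad \mu\in W,\; X\in TM,
$$
where the subscript $N_1^f$ indicates orthogonal projection. Set
$$
\Sal(x)=\sum_{\mu\in W(x)}\phi_\mu(T_xM),\qquad D(x)=\bigcap_{\mu\in W(x)}\ker\phi_\mu .
$$
Then $D$ consists of the directions in which the osculating space is stationary, and
$s=\dim\Sal$ vanishes identically precisely when $N_1^f$ is parallel.

Extending their work \cite{DT1} on $p\leq 3$, Dajczer and Tojeiro \cite{DT2} proved that
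$\dim D\geq n-s$ if $s\leq 6$. For $0<s<n$ they deduced that $f$ either has relative nullity
at least $n-p$, or is contained, along an open dense subset, in ruled submanifolds with $\Sal$
constant along the rulings. They pointed out that their argument breaks down at $s=7$, and we
know of no later treatment of the higher ranks.

We show that their estimate is false for each $s\geq 7$. The correct one is
$\dim D\geq n-\rho(s)$, where $\rho$ is an explicit function that grows like $s^{3/2}$.
With this change the structure theorem holds for every $s$, and it is sharp for every $s$.
We add an optimal bound, depending only on $s$, for the rank of the first normal bundle of the
ruled submanifold. A second theorem shows that rulings meeting $M^n$ in dimension at least
$n-s$ exist whenever $s<n$, even if $D=0$. What is lost is only the constancy of the whole of
$\Sal$ along them.

The estimate comes down to bounding the number $r$ of variables on which a system of cubic
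forms essentially depends in terms of the number $s$ of its independent first derivatives.
In commutative algebra this is a question on level algebras, where it is posed for forms of any
degree. Building on work of Iarrobino \cite{Ia}, Zanello \cite[Theorem 2.14]{Za2} proved that
$r\leq s$ whenever $r\leq 7$. He reported in \cite{Za1} unpublished examples of Coolen with
$r>s$ for $r>7$, and asked for the sharp bound. Thus the mere existence of systems with $r>s$
is not new. We find the sharp bound for cubics when the number of forms is left free.

On the projective side, De Poi and Ilardi \cite{DI} identified the fibers of the higher Gauss
maps with the vertices of the higher fundamental forms. De Poi, Di Gennaro and Ilardi
\cite{DDI}, following Terracini, showed that a variety with a small higher fundamental form lies
in a scroll. Their hypothesis bounds the dimension of a higher normal space rather than $s$,
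but our second theorem shares with their work the use of the higher dual variety; see also
\cite{Pi}.

\section{The results}

We first state the two theorems and then illustrate them for $s=2$ and $s=7$.
\vspace{1.5ex}

Write $\tau(m)=m(m+1)/2$. For an integer $s\geq 1$ define
\begin{equation}\label{rho}
\rho(s)=\max\{m+c\,\tau(m)+\tau(e)\;:\; s=\tau(m)+cm+e\},
\end{equation}
the maximum being taken over integers $m\geq 1$, $c\geq 0$ and $0\leq e<m$.
Then $\rho(s)=s$ for $s\leq 6$ and $\rho(s)>s$ for $s\geq 7$. The next values are
$$
\begin{array}{c|cccccccccc}
s&7&8&9&10&11&12&13&14&15&16\\ \hline
\rho(s)&8&9&11&12&14&15&17&18&21&22
\end{array}
$$
and $\rho(s)=\sqrt{2/27}\,s^{3/2}+O(s)$; see Section \ref{cubics}.

For a normal subbundle $P$, let $\alpha_P$ be the $P$-component of $\alpha$ and
$\N(\alpha_P)$ the space of vectors $Y$ with $\alpha_P(Y,\cdot)=0$. The \emph{index of
relative nullity} is $\nu_f=\dim\N(\alpha)$. We call $f$ \emph{$d$-ruled} if it maps the leaves
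of a $d$-dimensional foliation, the \emph{rulings}, onto open subsets of affine subspaces.
An \emph{extension} of $f$ is an isometric immersion $F\colon\tilde M\to\R^N$ of a manifold
containing $M^n$ such that $F|_M=f$. We allow $F=f$.

\begin{theorem}\label{main}
Let $f\colon M^n\to\R^N$ be a $1$-regular isometric immersion for which $\Sal$ has constant
rank $s>0$, and let $n>\rho(s)$. Then $\dim D\geq n-\rho(s)$ at every point, and one of the
following holds.
\begin{itemize}
\item[(i)] $s=p$ and $\nu_f\geq n-\rho(p)$.
\item[(ii)] $1=s<p$, and there is an extension $F\colon\tilde M^{n+p-1}\to\R^N$ whose first
normal bundle is a nonparallel line bundle and for which $\nu_F=n+p-2$.
\item[(iii)] $1<s<p$, and an open dense subset of $M^n$ is covered by open sets $U_{k,d}$ on
which $\dim D=d$, where
$$
d\geq n-\rho(s),\qquad n-d\leq k\leq\min\{q,\tau(s)\},\qquad q=n-d+p-s.
$$
\begin{itemize}
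\item[(a)] If $k=q$, then $p\leq\tau(s)$ and $f|_{U_{k,d}}$ is $d$-ruled, with $\Sal$ constant
in $\R^N$ along each ruling.
\item[(b)] If $k<q$, then $f|_{U_{k,d}}$ has an $(n+p-k-s)$-ruled extension
$F\colon\tilde M^{n+q-k}\to\R^N$ with $\rank N_1^F=p+k-q\leq\tau(s)$. The bundle $\Sal_F$
has rank $s$ and is constant in $\R^N$ along each ruling. For $k=n-d$ the rulings are the
relative nullity leaves of $F$.
\end{itemize}
\end{itemize}
For every $s$ and every $n>\rho(s)$, the equality $\dim D=n-\rho(s)$ is attained in case (i)
and, if $s\geq 2$, in each of the cases (a) and (b). The three bounds by $\tau(s)$ are attained
for every $s\geq 2$.
\end{theorem}

For $s\leq 6$ this is Theorem 1 of \cite{DT2}, supplemented by the bounds involving $\tau(s)$.
We will see that $D=\N(\alpha_\Sal)$, so every direction in which $\Sal$ is constant in $\R^N$
belongs to $D$. Hence no other choice of rulings with $\Sal$ constant can improve the estimate.

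To obtain larger rulings we replace $\Sal$ by a subbundle. Let
$$
\sigma(x)=\max\{\rank\phi_\mu:\mu\in W(x)\},
$$
so that $1\leq\sigma\leq s$ if $s>0$.

\begin{theorem}\label{second}
Let $f\colon M^n\to\R^N$ be a $1$-regular isometric immersion for which $\Sal$ has constant
rank $s$ with $0<s<n$. Each point of an open dense subset has a neighborhood $U$ on which
$\sigma$ is constant, and for which there are a subbundle $\Sal_0\subset\Sal|_U$ of rank
$\sigma$ and a ruled extension $F\colon\tilde M^{n+j}\to\R^N$ of $f|_U$, with $0\leq j\leq p-s$,
such that:
\begin{itemize}
\item[(i)] The rulings have codimension $\sigma$ in $\tilde M^{n+j}$. They meet $U$ along the
leaves of $\N(\alpha_{\Sal_0})$, which have dimension $n-\sigma\geq n-s$.
\item[(ii)] $W\oplus\Sal_0$ extends to a normal subbundle of $F$ that is constant in $\R^N$
along each ruling.
\end{itemize}
In particular, if $s=p$ then $f|_U$ itself is $(n-\sigma)$-ruled. Moreover, at every point of $M^n$,
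\begin{equation}\label{trade}
\dim D\geq n-s-\binom{s-\sigma}{2}.
\end{equation}
\end{theorem}

By (\ref{trade}), the further $\dim D$ falls below $n-s$, the larger these rulings must be.
The bound $n-s$ in part (i) is sharp, as the product of $s$ twisted cubics with $\R^{n-s}$ shows.
Under a curvature assumption, the nullity estimate of \cite{DT2} holds unchanged in every rank.

\begin{corollary}\label{ricci}
Let $f$ be $1$-regular with $0<p<n$, and suppose that $\Sal(x)=N_1^f(x)$. Then the Ricci
curvature is not positive definite at $x$. If it is nonnegative at $x$, then $\nu_f(x)\geq n-p$.
\end{corollary}

\begin{example}
\emph{The case $s=2$.} Since $\Sal$ can be viewed as a plane of symmetric bilinear forms on
$TM/D$, we have $d=n-2$. Hence $k$ is $2$ or $3$, and the value $k=4$ allowed in \cite{DT2}
never occurs. Whatever the value of $p$, along an open dense subset $f$ lies locally in a
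submanifold of one of two kinds. The first has first normal bundle of rank two and relative nullity of
codimension two. The second has first normal bundle of rank three and rulings of codimension two.
(The examples with $p=4$ in \cite{DT2} are ruled with $\Sal$ constant along the rulings, but for
them $k=2<q$.)
\end{example}

\begin{example}\label{seven}
\emph{The case $s=7$.} Either $\dim D\geq n-7$, or $\dim D=n-8$ and $\sigma\leq 5$. The second
possibility occurs for the graph in $\R^{17}$ of the nine functions on $\R^8$ given by the cubics
$$
x_1u^2+x_2uv+x_3v^2,\qquad y_1u^2+y_2uv+y_3v^2
$$
and the seven quadrics that span their first derivatives,
$$
u^2,\quad uv,\quad v^2,\quad 2x_1u+x_2v,\quad x_2u+2x_3v,\quad 2y_1u+y_2v,\quad y_2u+2y_3v.
$$
This complete submanifold has $s=p=7<n=8$ and $\nu_f=0$; see Section \ref{examples}.
\end{example}

\section{An estimate for cubic forms}\label{cubics}

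This section is purely algebraic and can be read on its own.
\vspace{1.5ex}

Let $V$ and $W$ be finite dimensional real vector spaces, and let $\mu\mapsto C_\mu$ be a nonzero
linear map from $W$ to the symmetric trilinear forms on $V$. Define $\beta_\mu\colon V\to S^2V^*$
by $\beta_\mu(X)=C_\mu(X,\cdot,\cdot)$, and set
$$
s=\dim\sum_{\mu\in W}\beta_\mu(V),\qquad
r=\dim V-\dim\bigcap_{\mu\in W}\ker\beta_\mu,\qquad
\sigma=\max_{\mu\in W}\rank\beta_\mu .
$$
We call $\lambda\in W$ \emph{regular} if $\rank\beta_\lambda=\sigma$. This is an open condition.

The inclusion in part (i) of the next lemma is Moore's lemma on regular elements \cite{Mo},
which is also the tool used in \cite{DT2}. Part (ii) is obtained by differentiating once more.

\begin{lemma}\label{moore}
Let $\lambda$ be regular, let $K=\ker\beta_\lambda$, and let $\mu\in W$. Then:
\begin{itemize}
\item[(i)] $\beta_\mu(K)\subset\beta_\lambda(V)$ and $C_\mu(K,K,V)=0$.
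\item[(ii)] The subspace $\hat K=\beta_\lambda^{-1}(\beta_\mu(K))$ satisfies $C_\mu(K,\hat K,V)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
For small $\epsilon$ the element $\lambda+\epsilon\mu$ is regular, so the kernels of
$\beta_{\lambda+\epsilon\mu}$ vary smoothly. Extend each $Y\in K$ to a smooth curve
$Y_\epsilon\in\ker\beta_{\lambda+\epsilon\mu}$, and let $\dot Y$ be its derivative at $0$. Then
\begin{equation}\label{dot}
\beta_\mu(Y)=-\beta_\lambda(\dot Y).
\end{equation}
This gives the inclusion, and also $C_\mu(Y,Z,\cdot)=-C_\lambda(\dot Y,Z,\cdot)=0$ for $Y,Z\in K$.

Applying (i) to $\lambda+\epsilon\mu$ yields $C_\mu(Y_\epsilon,Z_\epsilon,\cdot)=0$, and hence
$$
C_\mu(\dot Y,Z,\cdot)+C_\mu(Y,\dot Z,\cdot)=0 .
$$
By (\ref{dot}), each of the two terms equals $-C_\lambda(\dot Y,\dot Z,\cdot)$. Therefore both vanish.
Again by (\ref{dot}), $\hat K$ is spanned by $K$ and the vectors $\dot Z$, and (ii) follows.
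\end{proof}

The inequalities in (\ref{local}) below have counterparts for level algebras. The first is
Macaulay's bound as it is used in \cite{GHMS}. The second goes back to \cite{Ia}; see the proof of
Theorem 2.4 in \cite{Za2}. We give direct proofs.

\begin{lemma}\label{chain}
There are nonnegative integers $a_1,\ldots,a_t$ and $e_1,\ldots,e_t$ such that
\begin{equation}\label{global}
r=\sigma+\sum_i a_i,\qquad s\geq\sigma+\sum_i e_i,
\end{equation}
and, for each $i$,
\begin{equation}\label{local}
a_i\leq\tau(e_i),\qquad a_i+e_i\leq\sigma .
\end{equation}
\end{lemma}

\begin{proof}
Take a basis $\mu_0,\ldots,\mu_t$ of $W$ with $\mu_0=\lambda$ regular, and set
$$
K_i=\bigcap_{h\leq i}\ker\beta_{\mu_h},\qquad \Sigma_i=\sum_{h\leq i}\beta_{\mu_h}(V).
$$
For $i\geq 1$ let
$$
Q_i=\beta_{\mu_i}(K_{i-1}),\qquad H_i=\{X\in V: C_{\mu_i}(K_{i-1},X,V)=0\},
$$
and put $a_i=\dim Q_i$ and $e_i=\dim V/H_i$. Since $a_i=\dim K_{i-1}-\dim K_i$, the equality in
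(\ref{global}) holds.

Every form in $\Sigma_{i-1}$ vanishes on $K_{i-1}\times V$, whereas the restrictions to
$K_{i-1}\times V$ of the forms $\beta_{\mu_i}(X)$, $X\in V$, make up a space of dimension $e_i$.
Thus $\dim\Sigma_i\geq\dim\Sigma_{i-1}+e_i$, which gives the inequality in (\ref{global}).

The elements of $Q_i$ descend to symmetric bilinear forms on $V/H_i$, so $a_i\leq\tau(e_i)$.
Finally, $K_{i-1}\subset\ker\beta_\lambda$. By part (i) of Lemma \ref{moore} the space
$\beta_\lambda^{-1}(Q_i)$ has dimension $\dim V-\sigma+a_i$, and by part (ii) it is contained in $H_i$.
Hence $a_i+e_i\leq\sigma$.
\end{proof}

It remains to maximize $r$ under these constraints. For $m\geq 1$ and $b\geq 0$, let $\Psi_m(b)$ be the
sum of the first $b$ terms of the periodic sequence $1,2,\ldots,m,1,2,\ldots,m,\ldots$
Thus $\Psi_m(cm+e)=c\,\tau(m)+\tau(e)$ for $0\leq e\leq m$, and
\begin{equation}\label{rho2}
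\rho(s)=\max\{m+\Psi_m(s-\tau(m)) : m\geq 1,\ \tau(m)\leq s\}.
\end{equation}
Any $b$ consecutive terms of the sequence add up to at least $\Psi_m(b)$, since they consist of full
periods and of some distinct positive integers. Therefore
\begin{equation}\label{super}
\Psi_m(b+b')\geq\Psi_m(b)+\Psi_m(b'),\qquad \Psi_{m+1}(b)\geq\Psi_m(b),
\end{equation}
where the second inequality follows from the first by splitting $b$ into parts of size at most $m$.

In (\ref{rho2}), the choice $m=1$ gives $s$, and $m=2$ gives $2+\lfloor 3(s-3)/2\rfloor$, which exceeds $s$
exactly when $s\geq 7$. For $s\leq 6$ the only other choice is $m=3$, $s=6$, which gives $3$.
In general $m+\Psi_m(s-\tau(m))=m(2s-m^2)/4+O(s)$ uniformly in $m$, and the main term is largest
for $m^2=2s/3$. This justifies the properties of $\rho$ stated after (\ref{rho}).

\begin{proposition}\label{algebra}
We have $\sigma\leq r\leq\rho(s)$ and $r\leq s+\binom{s-\sigma}{2}$.
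\end{proposition}

\begin{proof}
Lemma \ref{chain} gives $\sigma\leq r$ and
$$
r-s\leq\sum_i(a_i-e_i)\leq\sum_i\binom{e_i}{2}\leq\binom{s-\sigma}{2}.
$$
We now prove that $r\leq\rho(s)$. If $\sigma\leq 2$, then (\ref{local}) forces $a_i\leq e_i$, and so
$r\leq s\leq\rho(s)$. Otherwise write
$$
\sigma=\tau(m+1)+h,\qquad m\geq 1,\quad 0\leq h\leq m+1 .
$$
Let $c-1$ be the number of indices with $e_i>m$, and let $b$ be the sum of the remaining $e_i$.
If $e_i>m$, then $a_i\leq\sigma-m-1=\tau(m)+h$. If $e_i\leq m$, then $a_i\leq\Psi_m(e_i)$.
Hence (\ref{global}) and (\ref{super}) yield
\begin{align}
r&\leq m+1+c\,(\tau(m)+h)+\Psi_m(b),\label{r}\\
s&\geq\tau(m)+h+c\,(m+1)+b.\label{s}
\end{align}

Suppose first that $c\leq m$ and $h\leq m$. Using $m$ in (\ref{rho2}), we obtain from (\ref{s}) and
(\ref{super}) that
$$
\rho(s)\geq m+\Psi_m(cm+c+h+b)\geq m+c\,\tau(m)+\tau(c)+\tau(h)+\Psi_m(b).
$$
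The integer $\tau(c)+\tau(h)-ch=((c-h)^2+c+h)/2$ is positive because $c\geq 1$. Thus
$\rho(s)\geq r$ by (\ref{r}).

Suppose now that $c\geq m+1$ or $h=m+1$. By (\ref{s}),
$$
s-\tau(m+1)\geq(c-1)(m+1)+h+b .
$$
Using $m+1$ in (\ref{rho2}), we obtain
$$
\rho(s)\geq m+1+(c-1)\,\tau(m+1)+\tau(h)+\Psi_m(b).
$$
In view of (\ref{r}), it suffices to check that $c\,(m+1-h)\geq\tau(m+1)-\tau(h)$.
This holds because the right-hand side is a sum of $m+1-h$ integers, none greater than $m+1$.
\end{proof}

\section{The proofs}

We regard tangent and normal spaces as subspaces of $\R^N$, whose connection is denoted by $\nab$.
For a subbundle $B$ of $M\times\R^N$, let $B'(x)$ be spanned by $B(x)$ and the derivatives
$\nab_X\xi$ at $x$ of the sections $\xi$ of $B$. If $B$ is normal to $f$, then
$\langle Y,\nab_X\xi\rangle=-\langle\alpha(X,Y),\xi\rangle$, and therefore
\begin{equation}\label{null}
\N(\alpha_B)=TM\cap(B')^\perp .
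\end{equation}
We say that $B$ is \emph{parallel along} a distribution if the derivatives of its sections in the
directions of the distribution lie in $B$. In that case, if $B'$ has constant rank, the identity
\begin{equation}\label{flat}
\nab_Y\nab_X\xi=\nab_X\nab_Y\xi+\nab_{[Y,X]}\xi
\end{equation}
shows that $B'$ is parallel along the same distribution.

The following construction is that of Section 2 of \cite{DT2}. We include its short proof in the
form we need.

\begin{proposition}\label{ext}
Let $B$ be a normal subbundle such that $E=\N(\alpha_B)$ and $\Delta=(B')^\perp$ have constant rank and
$B$ is parallel along $E$. Let $\pi\colon\Lambda\to M^n$ be the orthogonal complement of $E$ in $\Delta$.
Then $E$ is integrable, and
$$
F(\eta)=f(\pi(\eta))+\eta
$$
defines a ruled extension of $f$ on a neighborhood $\tilde M$ of the zero section of $\Lambda$.
Its rulings are the preimages under $\pi$ of the leaves of $E$. The bundle $\pi^*B$ is normal to $F$ and constant along
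the rulings, and $\N(\alpha^F_{\pi^*B})=\pi^*\Delta$ is the tangent distribution of the rulings.
\end{proposition}

\begin{proof}
For sections $X,Y$ of $E$ and $\xi$ of $B$, equation (\ref{flat}) gives $\nab_{[Y,X]}\xi\in B$.
So $[Y,X]\in E$. By (\ref{null}) we have $\Lambda\cap TM=0$, hence $F$ is an immersion near the zero
section. Since $B'$ is parallel along $E$, the space $\Delta$ is constant along each leaf of $E$.
It contains $E$ and $\Lambda$, so $F$ maps the preimage of the leaf into an affine subspace parallel
to $\Delta$. The image is open there, because the dimensions agree.

For a section $\eta$ of $\Lambda$ we have $\langle\nab_X\eta,\xi\rangle=-\langle\eta,\nab_X\xi\rangle=0$.
Thus $\pi^*B$ is normal to $F$. The last assertion is (\ref{null}) applied to $F$, because
$(\pi^*B)'=\pi^*(B')$.
\end{proof}

From now on $\Sal$ has constant rank $s>0$, and we put $P=W'=W\oplus\Sal$.
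The shape operators $A_\mu$ vanish for $\mu\in W$, so the Codazzi equation reads
$A_{\nap_X\mu}Y=A_{\nap_Y\mu}X$. Hence
$$
C_\mu(X,Y,Z)=\langle\phi_\mu(X),\alpha(Y,Z)\rangle
$$
is symmetric in $X,Y,Z$. The map $\xi\mapsto\langle\xi,\alpha(\cdot,\cdot)\rangle$ is injective on
$N_1^f$ and takes $\phi_\mu(X)$ to $\beta_\mu(X)$. Therefore the numbers $s$, $\sigma$ and $r$ of
Section \ref{cubics} are, at each point, our $s$, $\sigma$ and $n-\dim D$. Proposition \ref{algebra}
now gives (\ref{trade}) and
\begin{equation}\label{est}
\sigma\leq n-\dim D\leq\rho(s).
\end{equation}
The symmetry of $C_\mu$ also shows that
\begin{equation}\label{ker}
\ker\phi_\mu=\N(\alpha_{\phi_\mu(TM)}),\qquad D=\N(\alpha_\Sal)=\N(\alpha_P).
\end{equation}

\begin{lemma}\label{kbound}
At each point, the numbers $k=\dim P'-\rank P$ and $d=\dim D$ satisfy $k\leq\tau(s)$ and
$k+s-(n-d)\leq\tau(s)$.
\end{lemma}

\begin{proof}
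The tensor $\gamma(X,\xi)=(\nab_X\xi)_{P^\perp}$, where $\xi\in P$, vanishes for $\xi\in W$, and its
values span a space of dimension $k$. For a section $\mu$ of $W$,
$$
\gamma(X,\phi_\mu(Y))=(\nab_X\nab_Y\mu)_{P^\perp},
$$
and this is symmetric in $X$ and $Y$ by (\ref{flat}).

Take a basis $\mu_0,\ldots,\mu_t$ of $W(x)$ with $\mu_0$ regular. Let
$R_i=\sum_{h\leq i}\phi_{\mu_h}(T_xM)$, with $R_{-1}=0$, and set $s_i=\dim R_i/R_{i-1}$ and
$\Gamma_i=\spa\gamma(T_xM,R_i)$. Modulo $\Gamma_{i-1}$, the symmetric bilinear map
$\gamma(X,\phi_{\mu_i}(Y))$ descends to $T_xM/\phi_{\mu_i}^{-1}(R_{i-1})$, which has dimension $s_i$.
Thus $\dim\Gamma_i/\Gamma_{i-1}\leq\tau(s_i)$. Since $s_0=\sigma$ and $\sum s_i=s$,
$$
k\leq\sum_i\tau(s_i)\leq\tau(\sigma)+\tau(s-\sigma)=\tau(s)-\sigma(s-\sigma).
$$
Both assertions follow, because $n-d\geq\sigma\geq 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
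The estimate for $D$ is (\ref{est}). If $s=p$, then $D=\N(\alpha)$ by (\ref{ker}), and (i) follows.

Assume that $s<p$. Let $U_{k,d}$ be the interior of the set where $\dim D=d$ and $\dim P'=\rank P+k$.
These dimensions are semicontinuous, so the union of the $U_{k,d}$ is dense. The space
$\Delta=(P')^\perp$ has dimension $n+p-s-k$. It lies in $P^\perp$, where $TM$ has codimension $p-s$,
and $\Delta\cap TM=D$ by (\ref{null}) and (\ref{ker}). Hence, at every point,
$$
0\leq\dim\Delta-d=q-k\leq p-s,
$$
that is, $n-d\leq k\leq q$. Lemma \ref{kbound} gives $k\leq\tau(s)$ and $p+k-q\leq\tau(s)$.

By the definition of $D$, the bundle $W$ is parallel along $D$. On $U_{k,d}$ the same is then true of
$P=W'$, and hence of $\Sal$. Apply Proposition \ref{ext} with $B=P$. We obtain an extension $F$ of
dimension $n+q-k$ whose rulings have dimension $n+p-k-s$. If $k=q$, then $F=f$ and we get (a).

Let $k<q$. The derivatives of the sections of $\pi^*W$ lie in $\pi^*P$, which is normal to $F$.
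So the osculating spaces of $F$ are contained in $\pi^*(W^\perp)$. Along the zero section they contain
those of $f$, and are thus equal to $W^\perp$. After shrinking $\tilde M$, equality holds everywhere.
Consequently $N_1^F$ has rank $p+k-q$, its complement in the normal bundle of $F$ is $\pi^*W$, and
$\Sal_F=\pi^*\Sal$. If $k=n-d$, this rank is $s$. Then $\pi^*P$ is the whole normal bundle of $F$, and
$\pi^*\Delta$ is the relative nullity distribution. This proves (b).

If $s=1$, then $n-d=1$ by (\ref{est}), and $1\leq k\leq\tau(1)=1$. Thus $U_{1,n-1}=M^n$, and the preceding
paragraph gives (ii). The assertions on sharpness are proved in Section \ref{examples}.
\end{proof}

For Theorem \ref{second} we need a regular section of $W$ that is constant along its own kernel.
Lemma \ref{section} obtains one from the fibers of the map $G$ in its proof, the affine analogue of the map
onto the second dual variety.

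\begin{lemma}\label{section}
Suppose that $\sigma$ is constant near $x_0$. Then near $x_0$ there is a section $\lambda$ of $W$ such that
$\phi_\lambda$ has rank $\sigma$ and $\nab_Y\lambda=0$ for all $Y\in\ker\phi_\lambda$.
\end{lemma}

\begin{proof}
Let $w=\rank W$, and define $G\colon W\to\R^N$ on the total space by $G(x,\mu)=\mu$. The image of its
differential at $(x,\mu)$ is $W(x)\oplus\phi_\mu(T_xM)$. Fix a regular $\mu_0\in W(x_0)$. Near $(x_0,\mu_0)$ the
map $G$ has constant rank $w+\sigma$, so it factors there as a submersion $g$ into $\R^{w+\sigma}$
followed by an immersion.

The differential of $g$ is injective on the vertical space $\mathcal V$ at $(x_0,\mu_0)$. Choose an affine
subspace $A^\sigma$ through $g(x_0,\mu_0)$ complementary to $g_*\mathcal V$. Then $g^{-1}(A)$ is an $n$-dimensional
submanifold transversal to $\mathcal V$, hence locally the graph of a section $\lambda$.
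As a map into $\R^N$, this section factors through $A$, so its differential has rank at most $\sigma$.
The $N_1^f$-component of that differential is $\phi_\lambda$, which has rank $\sigma$ near $x_0$.
Therefore the two have the same kernel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
We have already proved (\ref{trade}). Being lower semicontinuous, $\sigma$ is locally constant on an open
dense subset. Near a point of this subset take $\lambda$ as in Lemma \ref{section}, and set
$$
\Sal_0=\phi_\lambda(TM),\qquad B=W\oplus\Sal_0,\qquad K=\ker\phi_\lambda .
$$
By (\ref{ker}), $K=\N(\alpha_{\Sal_0})=\N(\alpha_B)$, and this distribution has rank $n-\sigma$.

We claim that $B$ is parallel along $K$. It is spanned by $W$ and the fields $\nab_X\lambda$.
Let $Y$ be a section of $K$. For a section $\mu$ of $W$, part (i) of Lemma \ref{moore} gives
$\phi_\mu(Y)\in\Sal_0$, so $\nab_Y\mu\in B$. Since $\nab_Y\lambda=0$, equation (\ref{flat}) gives
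$\nab_Y\nab_X\lambda=\nab_{[Y,X]}\lambda\in B$. This proves the claim.

On an open dense subset of the domain of $\lambda$, the rank of $B'$ is locally constant. There
Proposition \ref{ext} provides an extension satisfying (i) and (ii), with $j=\rank\Delta-\rank K$ and
$\Delta=(B')^\perp$. From $W\subset B$ we get $P\subset B'$, and so $\Delta\subset P^\perp$.
As $\Delta\cap TM=K$ and $TM$ has codimension $p-s$ in $P^\perp$, we conclude that $j\leq p-s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ricci}]
The argument is pointwise. For a regular $\lambda\in W(x)$, the space $K=\ker\phi_\lambda$ has dimension at
least $n-p>0$. Since $\Sal(x)=N_1^f(x)$, part (i) of Lemma \ref{moore} gives $\alpha(K,K)=0$. For $Y\in K$ and an
orthonormal basis $X_1,\ldots,X_n$, the Gauss equation yields $\Ric(Y,Y)=-\sum_i\|\alpha(Y,X_i)\|^2$.
Both assertions follow.
\end{proof}

\section{Examples}\label{examples}

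We now prove the sharpness assertions of Theorem \ref{main}. All the examples come from one construction,
in which the submanifold consists of translates of polynomial maps.
\vspace{1.5ex}

Let $V=\R^r$, and let $\omega\colon V\to\R^t$ be a map whose components are cubic forms, such that
$X\mapsto\partial_X\omega$ is injective. Let $\G_1$ and $\G_0$ be the spans of its second and third
derivatives, and put $s=\dim\G_1$. This is also the dimension of the span of the first derivatives of the
components of $\omega$. Indeed, both numbers are the rank of the pairing between $S^2V$ and $\R^t\otimes V$
given by the third derivatives.

Let $\Z$ be a vector space of homogeneous cubic maps $V\to\R^t$ that does not contain $\omega$ and whose
elements have their second derivatives in $\G_1$. Let $\G_2$ be spanned by the first derivatives of $\omega$
and of the elements of $\Z$. Give
$$
\R^N=\Z\oplus\G_2\oplus\G_1\oplus\G_0
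$$
any inner product. This space of polynomial maps is invariant under differentiation, hence under the
translations $\theta_vg=g(v+\cdot)$. Define
$$
f(v,z)=\theta_v(\omega+z)-\omega\in\R^N .
$$
Here $v\in V$, and $z$ ranges over a ball around $0\in\Z$ on which $X\mapsto\partial_X(\omega+z)$ remains
injective and the second derivatives of $\omega+z$ still span $\G_1$.

\begin{proposition}\label{model}
The map $f$ is a $1$-regular immersion of dimension $n=r+\dim\Z$, no open part of which lies in an affine
hyperplane. For the induced metric,
$$
\rank\Sal=s,\qquad p=s+\dim\G_2-r,\qquad d=n-r,\qquad k=q=\dim\G_2 .
$$
\end{proposition}

\begin{proof}
The differential of $f$ is $(X,z')\mapsto\theta_v(\partial_X(\omega+z)+z')$, which is injective.
The second derivatives of $f$ are spanned by the vectors $\theta_v\partial_Xz'$ and
$\theta_v\partial_X\partial_Y(\omega+z)$. Hence the osculating space is
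$$
W^\perp=\theta_v(\Z\oplus\G_2\oplus\G_1),
$$
which gives $p$. Together with the third derivatives it spans $\R^N$.

For any subbundle $B$, the space $(B')^\perp$ consists of those vectors of $B^\perp$ whose extensions to
sections of $B^\perp$ have all their derivatives at the point in $B^\perp$. A nonzero homogeneous polynomial of
positive degree has a nonzero derivative. Applying this twice, we obtain
$$
P^\perp=\theta_v(\Z\oplus\G_2),\qquad (P')^\perp=\theta_v\Z .
$$
Thus $\Sal$ has rank $\dim\G_1$ and $k=\dim\G_2$. Since $\theta_v\Z$ is tangent to $f$, it equals $D$ by
(\ref{null}) and (\ref{ker}).
\end{proof}

Given $s$, we next choose $\omega$ with $r=\rho(s)$. If $\rho(s)=s$, take $\omega=v_1^3+\cdots+v_s^3$.
If $\rho(s)>s$, take $m$, $c$ and $e$ realizing the maximum in (\ref{rho}). Then $m\geq 2$. Also $c\geq 1$,
for otherwise $\rho(s)=m+\tau(e)\leq\tau(m)\leq s$. Put $e_1=\cdots=e_c=m$, and append $e_{c+1}=e$ if $e>0$.
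Let the components of $\omega$ be
$$
\omega_i=\sum_{1\leq a\leq b\leq e_i}x^i_{ab}\,u_au_b,
$$
where $u_1,\ldots,u_m$ and the $x^i_{ab}$ are the coordinates of $V$. These are cubics of Perazzo type
(see \cite{GR}) that share the variables $u_a$. Systems sharing variables in this way also appear in
\cite[Example 2.11]{Za2}.

The number of variables is $m+c\,\tau(m)+\tau(e)=\rho(s)$. The first derivatives of the $\omega_i$ are spanned
by the $\tau(m)$ monomials $u_au_b$ and the $cm+e$ quadrics $\partial\omega_i/\partial u_a$ with $a\leq e_i$.
These $s$ quadrics are linearly independent, because $x^i_{aa}u_a$ occurs only in
$\partial\omega_i/\partial u_a$. If $\partial_X\omega=0$, this independence shows first, for $i=1$, that $X$ has
no $u$-components, and then that $X=0$.
\vspace{1.5ex}

\noindent\emph{Case (i).} Take $\Z=0$. Then $f$ is an entire graph over $\G_2\cong V$, with $n=\rho(s)$, $p=s$
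and $\nu_f=0$. Its product with $\R^l$ has $\nu_f=l=n-\rho(s)$. For $s=7$ we have $m=c=2$ and $e=0$, and
$f$ is Example \ref{seven} up to a linear change of coordinates.
\vspace{1.5ex}

\noindent\emph{Case (iii)-(a).} Let $s\geq 2$, and take $\Z=\R z$ with $z$ as follows. If $\rho(s)=s$, let
$z=v_1^2v_2$. Otherwise let $z$ have components $x^i_{11}u_1^2$. In the first case $\G_1=V^*$. In the second, the
nonzero second partial derivatives of $z$ are $\partial^2\omega/\partial u_1^2$ and
$\partial^2\omega/\partial u_1\partial x^i_{11}$. So in both cases $\Z$ is admissible.

Moreover, some first derivative of $z$ is not of the form $\partial_X\omega$. In the first case this is $2v_1v_2$.
In the second it is $\partial z/\partial u_1$, since any $\partial_X\omega_1$ that contains the monomial
$x^1_{11}u_1$ also contains $x^1_{12}u_2$. Hence $\dim\G_2>r$. By Proposition \ref{model} we have $p>s$, $k=q$ and
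$d=1=n-\rho(s)$. Products with Euclidean spaces give all larger $n$.
\vspace{1.5ex}

\noindent\emph{Case (iii)-(b).} Take the product of the graph in case (i) with the sphere
$\mathbb S^l\subset\R^{l+1}$, $l\geq 1$. This does not change $W$, $\Sal$, $k$ or $n-d$, while $p$ and $q$ increase
by one. Thus $k<q$ and $d=n-\rho(s)$.
\vspace{1.5ex}

\noindent\emph{The bounds by $\tau(s)$.} Take $\omega=v_1^3+\cdots+v_s^3$ with $s\geq 2$, and let $\Z$ be a complement
of $\R\omega$ in the space of all cubic forms on $\R^s$. Then $\G_2=S^2V^*$, and so $k=q=p=\tau(s)$.
The product of this submanifold with a sphere is in case (b), with $\rank N_1^F=\tau(s)$.

\end{document}
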